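\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\join}{\lor}
\newcommand{\mcL}{\mathcal{L}}

\title{Sticky Matroids of Rank at Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin proved that a matroid of rank at least three with two disjoint
  hyperplanes is not sticky.  We extend this to an inequality that
  every spanning pair of flats in a sticky matroid must satisfy.
  Hochst\"attler and Wilhelmi showed that, up to rank four, a matroid
  is sticky exactly when its nonempty modular cuts are principal.  Our
  inequality shows that this characterization fails, for infinite
  matroids, in every higher rank.  It also yields the sticky matroid
  conjecture for proper amalgams when the matroid is finite,
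  connected, and of rank other than four: such a matroid is modular if
  and only if every two of its extensions have a proper amalgam.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ and $N'$ be extensions of a matroid $M$ with
$E(N)\cap E(N')=E(M)$.  An \emph{amalgam} of $N$ and $N'$ is a common
extension on $E(N)\cup E(N')$, and $M$ is \emph{sticky} if one always
exists.  Over a modular matroid there is even a canonical choice, the
\emph{proper amalgam}~\cite[Theorem 11.4.10]{oxley}.  Poljak and
Turz\'{\i}k~\cite{pt} conjectured that only modular matroids are
sticky, and they proved this in rank $3$.

Building on work of Bachem and Kern~\cite{bk}, Bonin~\cite{bonin}
showed that two disjoint hyperplanes prevent stickiness in each rank
$r\geq 3$.  Hochst\"attler and Wilhelmi~\cite{hw} (see also
Csirmaz~\cite{csirmaz}) generalized this by proving that sticky
matroids have the following property.
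\begin{quote}
  \emph{Only trivially extendable (OTE)}: every nonempty modular cut
  is principal.
\end{quote}
They also proved that OTE matroids of rank $4$ are sticky, that the
conjecture fails for infinite matroids, and that for finite matroids
it is equivalent to a conjecture of Kantor~\cite{kantor}.

All of these obstructions come from a point that can be added to two
flats but not to their intersection.  Theorem~\ref{thm:main}
generalizes Bonin's theorem to an obstruction that needs no such
point.  For instance, a matroid is not sticky if it has a spanning
circuit that can be partitioned into two proper flats.  Apart from
Bonin's case, the two extensions that we construct have the same rank
as $M$, whereas the earlier constructions raise the rank.  We deduce
that, for each $r\geq 5$, some OTE matroid of rank $r$ is not sticky
(Theorem~\ref{thm:ote}).

For finite matroids we combine the new obstruction with a counting
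argument.  One configuration escapes this argument.
\begin{quote}
  \emph{A spanning bundle}: four pairwise disjoint, pairwise coplanar
  lines that span a matroid of rank $5$.
\end{quote}
We show that a finite connected sticky matroid of rank at least $5$ is
modular unless some rank-$5$ contraction has a spanning bundle
(Theorem~\ref{thm:finite}).  Spanning bundles obstruct proper
amalgams, so the conjecture, stated for proper amalgams, holds for all
finite connected matroids of rank other than $4$
(Theorem~\ref{thm:proper}).  We do not prove the full conjecture for
finite matroids: rank $4$, and spanning bundles in higher rank, are
not settled here.

A preprint of Shin~\cite{shin} announces the conjecture for all finite
matroids.  We have not verified its proof and we do not use it.  That
statement would imply Theorems~\ref{thm:finite} and~\ref{thm:proper},
but neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:ote}.

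Matroids below have finite rank; they may be infinite unless we say
otherwise.

\section{Background}

Our terminology is that of~\cite{oxley}.  We write $E$ for $E(M)$ and
$X\join Y$ for $\cl(X\cup Y)$.  A \emph{solid} is a flat of rank $4$
and a \emph{coline} is a flat of corank $2$.  Set
$$X\sqcap Y=r(X)+r(Y)-r(X\cup Y),\qquad
\delta(X,Y)=X\sqcap Y-r(X\cap Y).$$
A matroid is \emph{hypermodular} if any two distinct hyperplanes meet
in a coline.  If the elements of a set $D$ are added freely to a flat
$G$ of $M$, then
\begin{equation}\label{eq:free}
  r(Y\cup D_0)=\min\{r(Y)+|D_0|,\ r(Y\cup G)\}
  \qquad (Y\subseteq E,\ D_0\subseteq D).
\end{equation}
Free additions to several flats of $M$ can be made in any order.  We
use the following known results.

\begin{thm}\label{thm:known}
  Let $M$ be a sticky matroid.
  \begin{itemize}
  \item[(a)] If $r(M)\geq 3$, then no two hyperplanes of $M$ are
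    disjoint~\cite{bonin}.
  \item[(b)] $M$ is OTE, and hence hypermodular~\cite{hw}.
  \item[(c)] If $r(M)=4$ and $M$ satisfies the bundle condition, then
    $M$ is modular~\cite{bk,bonin,hw}.
  \end{itemize}
\end{thm}

Here the \emph{bundle condition} forbids four lines, no three in a
plane, of which exactly five pairs are coplanar.

For extensions $N$ and $N'$ of $M$ with $E(N)\cap E(N')=E$, put
$$\eta(Y)=r_N(Y\cap E(N))+r_{N'}(Y\cap E(N'))-r_M(Y\cap E),\qquad
\zeta(X)=\min_{Y\supseteq X}\eta(Y).$$
When $\zeta$ is submodular, it is the rank function of an amalgam,
the \emph{proper amalgam}.  We call $M$ \emph{properly sticky} if this
is so for all $N$ and $N'$.  For stickiness, the next lemma is due to
Bachem and Kern~\cite{bk}; see also~\cite{csirmaz}.

\begin{lemma}\label{lem:lift}
  Every extension $N$ of $M/e$ equals $\hat N/e$ for some extension
  $\hat N$ of $M$.  Hence stickiness and proper stickiness are
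  preserved by contraction.
\end{lemma}

\begin{proof}
  Let $f_1(Y)=r_N(Y-e)+r_M(e)$ and $f_2(Y)=r_M(Y\cap E)+|Y-E|$.  Both
  are submodular and $f_2-f_1$ is nondecreasing, so
  $f_1(X)+f_2(Y)\geq f_1(X\cup Y)+f_2(X\cap Y)$.  Thus
  $\min\{f_1,f_2\}$ is a matroid rank function.  It equals $f_2$ on
  subsets of $E$ and $f_1$ on sets that contain $e$, so it defines
  $\hat N$.  If $K$ is an amalgam, or the proper amalgam, of $\hat N$
  and $\hat N'$, then $K/e$ is one of $N$ and $N'$.
\end{proof}

Our extensions are obtained by the following operation, which
generalizes the reverse of relaxing a circuit-hyperplane.

\begin{lemma}\label{lem:tighten}
  Let $X_1,\ldots,X_k$ be spanning sets of a rank-$r$ matroid, with
  $r(X_i\cap X_j)\leq r-2$ for $i\ne j$.  Assume that each hyperplane
  spanned by a subset of $X_i$ is contained in $X_i$.  Lowering the
  rank of every spanning subset of every $X_i$ to $r-1$ gives a
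  matroid.
\end{lemma}

\begin{proof}
  The new function $r'$ is nondecreasing with increments at most one.
  Assume that $r'(Y\cup a)=r'(Y\cup b)=r'(Y)$; we need
  $r'(Y\cup\{a,b\})=r'(Y)$.  This is clear unless $r'(Y)=r-1$ and
  $Y\subseteq X_i$ for some $i$.  If $r(Y\cup a)=r$, then
  $Y\cup a\subseteq X_j$ for some $j$, and $j=i$ since $r(Y)\geq r-1$.
  Otherwise $Y$ spans a hyperplane that contains $a$.  In both cases
  $a\in X_i$.  Likewise $b\in X_i$, so $r'(Y\cup\{a,b\})=r-1$.
\end{proof}

We say that the sets $X_i$ have been \emph{tightened}.

If a line $\ell$ is coplanar with two distinct lines $A$ and $B$, then
submodularity gives $r(\ell\cup A\cup B)+r(\ell\cup(A\cap B))\leq 6$.
Thus:
\begin{itemize}
\item[(L1)] if $A$ and $B$ are skew, then $\ell\subseteq A\join B$;
\item[(L2)] if $A$ and $B$ meet in a point, then $\ell$ contains that
  point or lies in $A\join B$.
\end{itemize}
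We count a line as coplanar with itself.

\begin{lemma}\label{lem:bundle}
  In a loopless matroid, let $\mathcal{B}$ be a set of pairwise
  disjoint, pairwise coplanar lines whose union has rank at least $5$.
  The lines that are coplanar with all members of $\mathcal{B}$ are
  pairwise coplanar and pairwise disjoint.
\end{lemma}

\begin{proof}
  If two of them were skew, their join would contain all members of
  $\mathcal{B}$, by (L1).  If two met in a point, then by (L2) their
  plane would contain all members of $\mathcal{B}$, except perhaps one
  through that point.  Either way, $\mathcal{B}$ would have rank at
  most $4$.
\end{proof}

Lastly, we record the standard parameters of finite hypermodular
matroids.  Given $n\geq 2$, let $[k]=(n^k-1)/(n-1)$.

\begin{lemma}\label{lem:order}
  Let $M$ be finite, simple, connected, and hypermodular, of rank
  $r\geq 3$.  There is an integer $n\geq 2$, the \emph{order} of $M$,
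  with the following properties.
  \begin{itemize}
  \item[(a)] The contraction by a flat of corank $k\geq 3$ is
    connected and hypermodular.  For $k=3$, it simplifies to a
    projective plane of order $n$.
  \item[(b)] A flat of corank $k$ lies in $[k]$ hyperplanes, and each
    hyperplane contains $[r-1]$ colines.  Lines have at most $n+1$
    points.
  \item[(c)] If $r=4$, then at least $n^2+n$ points lie outside any
    plane, and at least $n^2-1$ lie outside the union of any two
    planes.
  \end{itemize}
\end{lemma}

\begin{proof}
  Suppose that $M/e$ is disconnected.  Then $E=X\cup Y$ for flats $X$
  and $Y$ of rank at least $2$ with $X\cap Y=\{e\}$ and
  $r(X)+r(Y)=r+1$.  The hyperplanes of $M|X$ that avoid $e$ cover
  $X-e$, and $X-e$ spans $X$ because $M$ is connected.  So there are
  two such hyperplanes, $X_0$ and $X_1$.  Choose $Y_0$ and $Y_1$
  likewise.  Then $X_0\cup Y_0$ and $X_1\cup Y_1$ are hyperplanes of
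  $M$ that meet in rank at most $r-3$, a contradiction.  Contraction
  preserves hypermodularity, so by induction the contractions in (a)
  are connected, and those of rank $3$ simplify to projective planes.
  Therefore two colines that share a flat of corank $3$ lie in equally
  many hyperplanes.  By basis exchange, all colines lie in the same
  number, $n+1$, of hyperplanes.  This proves (a).

  If $e$ is outside the hyperplane $H$, then intersection with $H$ is
  a bijection from the hyperplanes through $e$ to the colines in $H$.
  By induction there are $[r-1]$ of these, so $M$ has $1+n[r-1]=[r]$
  hyperplanes.  The points of a line lie in distinct hyperplanes
  through a coline that is skew to it.  Thus (b) holds.

  For $r=4$, a plane $P$ has $[3]$ lines, with $n+1$ through each of
  its points, so $k\geq 1$ of its points meet at most $kn+1$ of its
  lines.  Hence $|P-L|\geq n+1$ for each line $L$ of $P$.  Summing
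  over planes through a line gives (c).
\end{proof}

\section{Results}

We start with the inequality.  When $F$ and $G$ are hyperplanes, both
minima below equal $\delta(F,G)$, and we recover Bonin's theorem.  As
in~\cite{pt,bk,bonin}, the proof sets an extension that makes flats
meet against one that keeps them apart.  Here, however, no common
point of $F$ and $G$ need be added.

\begin{thm}\label{thm:main}
  Let $F$ and $G$ be proper flats whose union spans a rank-$r$ matroid
  $M$.  With $H$ ranging over hyperplanes, put
  $$s=\min_{H\supseteq F}\delta(H,G)\qquad\text{and}\qquad
  t=\min_{H\supseteq G}\delta(F,H).$$
  If $s+t>\delta(F,G)$, then $M$ is not sticky.  If, in addition, $F$
  and $G$ are not both hyperplanes, then $M$ has two extensions of
  rank $r$ that have no amalgam.
\end{thm}

\begin{proof}
  Contracting $F\cap G$ does not change $s$, $t$, or
  $\delta=\delta(F,G)$, so by Lemma~\ref{lem:lift} we may assume that
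  $F\cap G=\emptyset$.  Thus $\delta=r(F)+r(G)-r$, and
  $\delta(F,H)=r(F)-1-r(F\cap H)$ for each hyperplane $H\supseteq G$.
  Extending $G$ to a hyperplane by elements of $F$ shows that
  $t\leq\delta$.  Likewise $s\leq\delta$, so $s,t\geq 1$.  If $F$ and
  $G$ are hyperplanes, then $r=\delta+2\geq 3$ and
  Theorem~\ref{thm:known}(a) applies.  By symmetry, we may now assume
  that $r(F)\leq r-2$.

  Let $\rho=r-r(F)+t$, so $3\leq\rho\leq r(G)$.  Consider a set $D$ of
  $\rho-1$ elements added freely to $G$.  By~(\ref{eq:free}), $D$ is
  independent and $F\cup D$ is spanning.  We claim the following.
  \begin{itemize}
  \item[($*$)] If $F_0\subseteq F$ and $D_0\subseteq D$, and
    $J=F_0\cup D_0$ is independent of size $r-1$, then
    $r(F_0\cup G)=r$ and $\cl(J)\cap E\subseteq F$.
  \end{itemize}
  Indeed, $|F_0|\geq r-\rho=r(F)-t$, so by the definition of $t$ no
  hyperplane contains $F_0\cup G$.  For $w\in \cl(J)\cap E$,
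  equation~(\ref{eq:free}) now gives $r(F_0\cup w)+|D_0|=r-1$, so
  $w\in\cl_M(F_0)\subseteq F$.

  For the first extension, add a set $C$ of $r-r(G)+s-1$ elements
  freely to $F$.  By ($*$), with the roles of $F$ and $G$ exchanged,
  we can tighten $G\cup C$.  This gives a rank-$r$ extension $N_1$ of
  $M$ in which
  \begin{equation}\label{eq:None}
    C\subseteq\cl(F),\qquad r(G\cup C)=r-1,\qquad
    r(G\cup C)-r(C)=r(G)-s<\rho.
  \end{equation}
  The last inequality is the hypothesis $s+t>\delta$.

  For the second extension, start from $M$ and add, in turn,
  \begin{enumerate}
  \item elements $g_1,\ldots,g_\rho$, freely to $G$;
  \item for each $i\leq\rho$, a set $D_i$ of $\rho-1$ elements, freely
    to $\cl(\{g_j:j\ne i\})$;
  \item elements $x_1,\ldots,x_r$, freely to the whole matroid;
  \item for all $k\leq r$ and $i\leq\rho$, an element $y_{ki}$, freely
    to the line $x_k\join g_i$.
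  \end{enumerate}
  By~(\ref{eq:free}), the restriction to $E\cup D_i$ is $M$ with $D_i$
  added freely to $G$, so ($*$) applies to it.  Let
  $J=F_0\cup D_0\subseteq F\cup D_i$ be as in ($*$).  Then
  $$r(J\cup g_i)=\min\{|F_0|+1+|D_0|,\ |F_0|+\rho,\ r\}=r,$$
  so $g_i\notin\cl(J)$.  For $j\neq i$, the set $D_j$ was added freely
  to a flat that contains $g_i$, so $\cl(J)$ avoids $D_j$.  It also
  avoids each $x_k$, and hence each $y_{kj}$.  Therefore, after
  deleting $g_1,\ldots,g_\rho$, we have $\cl(J)\subseteq F\cup D_i$.
  Any two of the sets $F\cup D_i$ meet in $F$, and $r(F)\leq r-2$, so
  we can tighten all of them in this deletion.  The result is a
  rank-$r$ extension $N_2$ of $M$.  Sets disjoint from $F$ keep their
  ranks.

  Suppose that $K$ is an amalgam of $N_1$ and $N_2$, and work in $K$.
  Since $\{x_1,\ldots,x_r\}$ is a basis, some $x=x_k$ lies outside
  $\cl(G\cup C)$.  Write $y_i=y_{ki}$ and
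  $U=D_1\cup\cdots\cup D_\rho$.  The set $F\cup U$ has rank $r$, while
  $F\cup D_i$ has rank $r-1$ and spans $C$.  So
  $U\not\subseteq\cl(C\cup D_i)$.  Since $U\subseteq\cl(G)$, we have
  $x\notin\cl(C\cup U)$, and hence
  $U\not\subseteq\cl(C\cup D_i\cup x)$.  By construction,
  $$\cl(D_i\cup x)=\cl(\{y_j:j\neq i\}\cup x),\qquad
  \cl(U\cup x)=\cl(\{y_1,\ldots,y_\rho\}\cup x).$$
  It follows that $y_1,\ldots,y_\rho$ are independent in
  $K/(C\cup x)$.  In that contraction they are spanned by $G$, which
  has rank less than $\rho$ by~(\ref{eq:None}).  This contradiction
  completes the proof.
\end{proof}

\begin{cor}\label{cor:circuit}
  A matroid is not sticky if it has a spanning circuit that is the
  disjoint union of two proper flats.
\end{cor}

\begin{proof}
  For these flats, $\delta(F,G)=1$.  Each hyperplane misses at least
  two elements of the circuit, so $s,t\geq 1$.
\end{proof}

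In rank at most $4$, being sticky and being OTE are
equivalent~\cite{hw}.  We next show that this range is best possible.
In particular, Theorem~\ref{thm:main} does not follow from
Theorem~\ref{thm:known}(b).  The proof is a free completion in the
spirit of those in~\cite{kantor,hw}.

\begin{thm}\label{thm:ote}
  For each $r\geq 5$, there is a countable paving matroid of rank $r$
  that is OTE but not sticky.
\end{thm}

\begin{proof}
  We build a system of blocks, each with at least $r-1$ points, in
  which any two blocks share at most $r-2$ points.  Start with an
  $(r+1)$-set $E_0$, with its $(r-1)$-subsets as blocks.  We use three
  operations.
  \begin{enumerate}
  \item If an $(r-1)$-set is in no block, make it a block.
  \item If two blocks share fewer than $r-2$ points, add new points to
    both until they share $r-2$.
  \item Let $H$ be a block and $X$ a set with $|X|\leq r-2$ and
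    $|X-H|\geq 2$.  Put $D=X\cap H$, fix $a\in X-H$, and take disjoint
    sets $C_1,C_2,C_3$, each of $r-2-|D|$ new points.  Add
    $C_1\cup C_2$ to $H$, and create the blocks
    $$G_i=X\cup C_i,\quad H_i=D\cup C_i\cup C_3\quad (i=1,2),\qquad
    H^*=(X-a)\cup C_3.$$
  \end{enumerate}
  In (3), each new or altered intersection of blocks is a subset of
  $X$ or one of the $(r-2)$-sets $D\cup C_j$, so the requirements on
  blocks are preserved.  Carry out a sequence of operations in which
  each instance that arises is eventually treated.  In the limit, the
  blocks are the hyperplanes of a hypermodular paving matroid $M$ of
  rank $r$.  The set $E_0$ is a spanning circuit, and it splits into
  sets of sizes $3$ and $r-2$.  These are flats since $r\geq 5$, so
  $M$ is not sticky.

  Let $X$ be a member of least rank in a nonempty modular cut.  It
  suffices to show that each hyperplane $H$ in the cut contains $X$.
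  If $H$ does not, then $(X,H)$ is not a modular pair, so $|X|\leq r-2$
  and $|X-H|\geq 2$.  Consider the hyperplanes that operation (3)
  created for $X$ and $H$.  The cut contains, successively, $G_i$,
  $G_i\cap H=D\cup C_i$, $H_i$, $H_1\cap H_2=D\cup C_3$, and $H^*$.
  Since $(X,H^*)$ is a modular pair, the cut contains $X-a$, contrary
  to the choice of $X$.
\end{proof}

We now consider finite matroids.  The following lemma is the heart of
the matter.

\begin{lemma}\label{lem:five}
  A finite connected sticky matroid $M$ of rank $5$ that has no
  spanning bundle is modular.
\end{lemma}

\begin{proof}
  We work in the simplification of $M$.  It is hypermodular; let $n$
  be its order.  Call two lines \emph{parallel} if they are disjoint
  and coplanar.  A \emph{transversal} of a parallel pair $(A,B)$ is a
  line that is coplanar with both and does not lie in $P=A\join B$.  A
  transversal avoids $P$, and it equals $(A\join q)\cap(B\join q)$ for
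  each of its points $q$.  So transversals are pairwise disjoint, and
  each solid through $P$ contains at most $n^2$ of them.  Transversals
  in different solids through $P$ would be coplanar, by (L1), and
  would form a spanning bundle with $A$ and $B$.  Hence all
  transversals of $(A,B)$ lie in one solid, and their number
  $\tau(A,B)$ is at most $n^2$.

  For a line $A$, put $w_A=n+1-|A|$.  Note that in a simple connected
  hypermodular matroid of rank $4$ and order $n$, each plane through
  $A$ contains $[3]-1-n|A|=nw_A$ lines parallel to $A$.

  \smallskip\noindent\emph{Step 1: the case $n\leq 3$.}  Let $R$ be
  the simplification of $M/p$ for a point $p$, and suppose that $R$
  violates the bundle condition.  By (L2), some parallel pair $(A,B)$
  of $R$ has skew transversals $C$ and $C'$.  The planes through $C$
  cut $P=A\join B$ into a partition $\pi$ consisting of $n+1$ lines,
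  among them $A$ and $B$.  Define $\pi'$ from $C'$ likewise.  No line
  $L\in\pi\cap\pi'$ has $n$ points: otherwise the planes through $C$
  would cut out all $n$ lines of $L\join C'$ that are parallel to $L$,
  and one of these is $C'$.  Hence $|A|,|B|\leq n-1$, so $n=3$ and
  $|A|=|B|=2$.  If $|P|=8$, then summing $(k-2)(k-3)$ over the sizes
  $k$ of the $13$ lines of $P$ gives $56-4\cdot 32+6\cdot 13=6$.  This
  requires three $4$-point lines, which cannot fit in eight points.
  So $|P|\geq 9$, and $\pi$ contains a $3$-point line $L$.  Two points
  of $L$ lie on the same member of $\pi'-\{A,B\}$, so $L\in\pi'$, a
  contradiction.

  By Theorem~\ref{thm:known}(c), each $M/p$ is therefore modular.  If
  a line $A$ of $M$ were disjoint from a solid $S$, then the flats
  $(A\join p)\cap S$, for $p\in S$, would be pairwise parallel lines
  covering $S$, and three of them would form a spanning bundle with
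  $A$.  So every line meets every hyperplane, that is, $M$ is modular.
  From now on, $n\geq 4$.

  \smallskip\noindent\emph{Step 2: if $\tau(A,B)\geq n^2-n+2$, then
    the solid $S$ that contains $A$, $B$, and their transversals is a
    modular flat.}  These lines are disjoint, so
  \begin{equation}\label{eq:big}
    |S|\geq 2n^2-2n+8.
  \end{equation}
  Let $\ell$ be a line disjoint from $S$.  The lines of $S$ that are
  coplanar with $\ell$ are pairwise parallel, by (L1) and (L2).  As
  there is no spanning bundle, they all lie in some solid
  $H\supseteq\ell$.  Each of the $n^2$ planes through $\ell$ that are
  not in $H$ contains at most one point of $S$, so $|S-H|\leq n^2$.

  Suppose that such a line exists.  Fix a point $x$ on it, and let
  $H_1$ be the associated solid.  By Lemma~\ref{lem:order}(c) for
  $M/x$, more than $n^2$ lines through $x$ lie outside $H_1$.  One of
  them misses $S$, and it gives a second solid $H_2\ni x$ with
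  $|S-H_2|\leq n^2$.  The flat $S\cap H_1\cap H_2$ has rank at most
  $2$, so
  $$|S-(H_1\cup H_2)|\leq 2n^2-|S|+n+1\leq 3n-7<n^2-1.$$
  By Lemma~\ref{lem:order}(c) again, there is a third such solid
  $H_3\ni x$.  Now
  $$3n^2\geq\sum_i|S-H_i|\geq 2|S|-\sum_{i<j}|S\cap H_i\cap H_j|
  \geq 2|S|-3(n+1).$$
  With~(\ref{eq:big}), this gives $n^2-7n+13\leq 0$, which is false.
  So $S$ meets every line, and hence is modular.

  \smallskip\noindent\emph{Step 3: counting pairs of planes.}  Let
  $(Q,Q')$ range over the ordered pairs of disjoint planes whose union
  spans $M$.  Let $a$ be the number of lines $A\subseteq Q$ with
  $r(A\cup Q')=4$, and define $a'$ symmetrically.  The lines counted
  by $a$ lie in distinct solids through $Q'$, so they are pairwise
  parallel and $a\leq n+1$.  By submodularity, each is parallel to
  each line counted by $a'$.  As there is no spanning bundle,
  $\min\{a,a'\}\leq 1$.  If $a=a'=0$, then Theorem~\ref{thm:main}
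  applies with $s,t\geq 1=\delta(Q,Q')$; so $\max\{a,a'\}\geq 1$.
  Therefore
  \begin{equation}\label{eq:point}
    (1-a)(1-a')+\frac{a(a-1)(1-a')+a'(a'-1)(1-a)}{n+1}\leq 0,
  \end{equation}
  because the left side equals $(1-a)(1-a')(n+1-a-a')/(n+1)$.

  Let $\Lambda=(n^2+1)[3]$, $\beta=[5]-|E|$, and $W=\sum_Aw_A$.  Let
  $D$ be the number of ordered parallel pairs, and $T$ the sum of
  $\tau$ over them.  We claim that, summing over $(Q,Q')$,
  \begin{gather*}
    \sum 1=n^4\Lambda\beta,\qquad \sum a=n^4[3]W,\qquad
    \sum aa'=n^3(n+1)D,\\
    \sum a(a-1)=n^4D,\qquad \sum a(a-1)a'=n^2T.
  \end{gather*}

  For the first sum, view solids as points and planes as blocks.  This
  gives a design with the parameters of the points and lines of
  $PG(4,n)$; the solids through a point of $M$ give a subdesign with
  those of $PG(3,n)$.  So $M$ has $[5](n^2+1)$ planes, with $\Lambda$
  through each point.  Two planes span $M$ exactly when their blocks
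  are disjoint.  Thus $n^4[3]$ planes span $M$ together with $Q$, and
  $n^4$ of these pass through each point of $Q$; none contains two
  points of $Q$.  Summing $n^4([3]-|Q|)$ over $Q$ gives
  $n^4\Lambda\beta$.

  For the second, a line $A$ lies in $[3]$ solids.  Each contains
  $[4]-(n+1)-n^2|A|=n^2w_A$ planes $Q'$ that avoid $A$, and $Q$ is any
  of the $n^2$ planes through $A$ outside that solid.

  For the others, fix a parallel pair $(A,B)$ with plane $P$.  In the
  third sum, $Q$ is any of the $n^2+n$ planes through $A$ other than
  $P$, and $Q'$ is any of the $n^2$ planes through $B$ outside
  $Q\join P$.  In the fourth, $Q=P$ and $Q'=H\cap H'$, where the
  solids $H\supseteq A$ and $H'\supseteq B$ do not contain $P$; there
  are $n^2$ choices for each.  In the fifth, $Q=P$, and we choose a
  transversal $C$ and one of the $n^2$ planes $Q'$ through $C$ outside
  $P\join C$.  This proves the claim.

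  Summing~(\ref{eq:point}) and dividing by $n^3$ now gives
  \begin{equation}\label{eq:count}
    n\Lambda\beta-2n[3]W+(n+1)D+\frac{2(n^2D-T)}{n(n+1)}\leq 0.
  \end{equation}

  \smallskip\noindent\emph{Step 4: a Gram matrix.}  For a flat $X$,
  take $\sqrt{n-1}$ times the incidence vector of the solids that
  contain $X$, append a coordinate $1$, and multiply the result by
  $n^{r(X)-5/2}$.  Call this vector $u_X$.  By
  Lemma~\ref{lem:order}(b), $u_X\cdot u_Y=n^{X\sqcap Y}$.  So the
  vectors $e_X=(u_X-u_\emptyset)/\sqrt{n-1}$ satisfy
  $e_X\cdot e_Y=[X\sqcap Y]$, and the vectors
  $f_X=e_X-\sum_{p\in X}e_p$ satisfy
  \begin{equation}\label{eq:gram}
    f_X\cdot f_Y=[X\sqcap Y]-|X\cap Y|.
  \end{equation}
  In particular, $\beta=f_E\cdot f_E\geq 0$ and
  $w_A=f_A\cdot f_A=f_A\cdot f_E$.  If $\beta=0$, then each $f_A$ is
  zero, so by~(\ref{eq:gram}) each line meets each solid and $M$ is
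  modular.  Assume, for a contradiction, that $\beta>0$.

  Call a solid $S$ \emph{special} if it is a modular flat and
  $\beta_S=[4]-|S|$ is positive.

  \smallskip\noindent\emph{Step 5: $\beta$ is the sum of $\beta_S$
    over the special solids.}  The restriction to a modular flat is
  isomorphic to the simplification of the contraction by a
  complementary flat, and intersections of modular flats are modular.
  So a special solid $S$ is connected and hypermodular of order $n$,
  and two special solids meet in a projective plane of order $n$.
  Thus a line $A$ with $w_A>0$ lies in at most one special solid.  By
  (\ref{eq:gram}), this applies to each line that has a parallel.  If
  $A\subseteq S$, then each line parallel to $A$ meets $S-A$ and so
  lies in $S$.

  The lines of $S$ contribute $(n+1)\Lambda-[3]|S|=[3]\beta_S$ to $W$,
  and hence $n(n+1)[3]\beta_S$ to $D$.  They contribute nothing to
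  $n^2D-T$, since $S$ is hypermodular.  Because
  $n\Lambda-2n[3]^2+n(n+1)^2[3]=0$, inequality~(\ref{eq:count})
  remains true with $\beta'=\beta-\sum_S\beta_S$ in place of $\beta$,
  and with the quantities $W'$, $D'$, $T'$ obtained by using only the
  lines that lie in no special solid.  By Step 2,
  $n^2D'-T'\geq(n-1)D'$.

  Let $f=f_E-\sum_Sf_S$, and let $g$ be the sum of $f_A$ over the
  lines in no special solid.  By~(\ref{eq:gram}),
  $$f\cdot f=\beta',\qquad f\cdot g=W',\qquad g\cdot g=W'+D'.$$
  Suppose that $\beta'>0$, and put $\sigma=W'/\beta'$.  The
  Cauchy--Schwarz inequality gives $D'\geq\beta'\sigma(\sigma-1)$.
  With $\alpha=2(n-1)/(n(n+1))$, we obtain
  $$(n+1+\alpha)\sigma(\sigma-1)-2n[3]\sigma+n\Lambda\leq 0.$$
  However, the discriminant of this quadratic in $\sigma$ is
  \begin{multline*}
    (2n^2+n+1)^2+\alpha^2+2\alpha(n+1)-4\alpha n^3[3]\\
    <(2n^2+n+1)^2+5-8n^3(n-1).
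  \end{multline*}
  This is negative, since $(2n^2+n+1)^2+5<6n^4\leq 8n^3(n-1)$ for
  $n\geq 4$.  Hence $\beta'=0$.

  \smallskip\noindent\emph{Step 6: the contradiction.}  By Step 5,
  there is a special solid $S_1$.  It contains a parallel pair $(A,B)$
  together with all of its transversals.  So a point $q\notin S_1$ is
  determined by the planes $A\join q$ and $B\join q$.  These lie in
  one of the $n$ other solids through $A\join B$, so
  $|E-S_1|\leq n^3$.  Therefore $\beta-\beta_{S_1}\geq n^4-n^3$.  Each
  other special solid $S$ properly contains a plane with $[3]$ points,
  so $\beta_S<n^3$.  Thus there are at least $n$ other special solids.
  They do not all meet $S_1$ in the same plane, for then
  Lemma~\ref{lem:order}(c) would give $|E-S_1|\geq n(n^2+n)$.

  Choose special solids $S_2,S_3\neq S_1$ that meet $S_1$ in different
  planes.  The plane $\Pi=S_1\cap S_3$ has $[3]$ points, and
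  $L=\Pi\cap S_2$ is a line with $n+1$ points.  Let $P$ be a plane
  with $L\subseteq P\subseteq S_2$.  The solid $\Pi\join P$ contains a
  third plane through $L$, and hence a point $x\notin\Pi\cup P$.
  Since $(\Pi\join P)\cap S_2=P$ and $S_2$ meets every line,
  projection from $x$ maps $\Pi$ injectively into $P$.  So each of the
  $n+1$ choices of $P$ has at least $[3]$ points, and $|S_2|\geq[4]$.
  This is impossible, as $S_2$ is special.
\end{proof}

The passage to higher rank uses the classical construction of ideal
points in locally projective geometries; compare Wille~\cite{wille}
and Kantor~\cite{kantor}.

\begin{thm}\label{thm:finite}
  Let $M$ be a finite connected sticky matroid of rank $r\geq 5$.  If
  no contraction of $M$ by a flat of corank $5$ has a spanning bundle,
  then $M$ is modular.
\end{thm}

\begin{proof}
  We induct on $r$; the case $r=5$ is Lemma~\ref{lem:five}.  For
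  $r\geq 6$, Lemmas~\ref{lem:lift} and~\ref{lem:order} and the
  induction hypothesis show that $M/p$ is modular for each point $p$.
  Suppose that a line $A$ is disjoint from a hyperplane $H$.  The
  flats $(A\join p)\cap H$, for $p\in H$, form a partition
  $\mathcal{B}$ of $H$ into lines, which are pairwise coplanar by
  (L1).  Let $\mcL$ be the set of lines that are coplanar with all
  members of $\mathcal{B}$.  For $q\notin H$, the members of
  $\mathcal{B}$ span lines of the modular matroid $M/q$ that meet
  pairwise and do not lie in a plane, so they have a common point.
  That point corresponds to a member of $\mcL$ through $q$.  By
  Lemma~\ref{lem:bundle}, $\mcL$ is therefore a partition of $E$ into
  pairwise coplanar lines.

  A flat that contains a member of $\mcL$ is thus a union of members
  of $\mcL$.  If two such flats $X$ and $Y$ form a modular pair, then
  $r(X\cap Y)=X\sqcap Y\geq 1$, so $X\cap Y$ is another such flat.
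  Hence these flats form a modular cut.  It is not principal, contrary
  to Theorem~\ref{thm:known}(b).
\end{proof}

For proper amalgams, the hypothesis about bundles can be dropped.

\begin{thm}\label{thm:proper}
  A finite connected matroid of rank other than $4$ is properly sticky
  if and only if it is modular.
\end{thm}

\begin{proof}
  Modular matroids are properly sticky~\cite[Theorem 11.4.10]{oxley},
  and sticky matroids of rank at most $3$ are modular~\cite{pt}.  By
  Lemma~\ref{lem:lift} and Theorem~\ref{thm:finite}, it remains to
  show that a loopless rank-$5$ matroid $M$ with a spanning bundle
  $\ell_1,\ell_2,\ell_3,\ell_4$ is not properly sticky.

  Let $\mcL$ be the set of lines that are coplanar with all four
  $\ell_i$, and let $\mathcal{H}$ be the set of planes that contain a
  member of $\mcL$.  We claim that if $P,P'\in\mathcal{H}$ meet in a
  line $m$, then $m\in\mcL$.  Let $S$ be the solid $P\join P'$.  If
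  $\ell_j\not\subseteq S$, then
  $$r(\ell_j\cup m)\leq r(\ell_j\cup P)+r(\ell_j\cup P')-5\leq 3.$$
  There is at least one such $j$.  If $\ell_i\subseteq S$, then
  $\ell_i$ and $m$ are both coplanar with $\ell_j$, so they are
  coplanar by (L1).  This proves the claim.

  Thus $\mathcal{H}$ is a linear subclass of hyperplanes of the
  truncation of $M$ to rank $4$.  In the corresponding extension by an
  element $y$, the lines that span $y$ are the members of $\mcL$.
  These are pairwise disjoint by Lemma~\ref{lem:bundle}, so no point
  spans $y$.  The truncation is obtained by adding an element $x$
  freely to $M$ and then contracting it.  So Lemma~\ref{lem:lift}
  gives an extension $N$ of $M$ by $C=\{x,y\}$ such that, for flats
  $X$ of $M$,
  \begin{itemize}
  \item $r_N(X\cup C)=r(X)+2$ if $r(X)\leq 1$;
  \item $r_N(X\cup C)\geq r(X)+1$ if $X\neq E$, with equality for
    $X\in\mcL$.
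  \end{itemize}
  Let $N'$ be a copy of $N$ with $C'$ in place of $C$, and let
  $Z=C\cup C'$.  Then $\eta(X\cup Z)=2r_N(X\cup C)-r(X)$.  This is at
  least $4$ for every flat $X$, it equals $4$ for $X=\emptyset$ and
  for $X\in\mcL$, and it is at least $5$ when $r(X)\geq 3$.  Therefore
  $$\zeta(\ell_1\cup Z)+\zeta(\ell_2\cup Z)=8<9\leq
  \zeta(Z)+\zeta(\ell_1\cup\ell_2\cup Z),$$
  so $N$ and $N'$ have no proper amalgam.
\end{proof}

\end{document}
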